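\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=black]{hyperref}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\title[Optimal regularity of Lyapunov exponents]{Optimal regularity in the parameter of Lyapunov exponents for dominated splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37D25, 37D30.}
\keywords{Dominated splitting, partial hyperbolicity, Lyapunov exponents}

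\begin{document}

\begin{abstract}
We study the integrated Lyapunov exponent of a bundle of a dominated splitting along a smooth family of volume preserving diffeomorphisms. We prove that it is $C^s$ in the parameter for every $s$ below a number $\sigma\in(0,\infty]$, the least sum of two bunching exponents along one bundle of a dominated splitting. There is no upper limit on $s$ and no assumption on the regularity of the bundles. The result is optimal: for each finite $\sigma$ there is a family whose exponent has no expansion of order $\sigma$ at any parameter.

As applications, the three exponents of every conservative partially hyperbolic diffeomorphism in dimension three are $C^3$ in the parameter, and for every $j$ the exponents are $C^j$ near toral automorphisms and time-one maps of conservative Anosov flows. For an arbitrary invariant measure, we show that the joint regularities of the two bundles in the point and the parameter add up, whatever their size.
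\end{abstract}

\maketitle

\section{Introduction}

Lyapunov exponents are limits over infinite time, so their dependence on the system can be much worse than the system itself suggests. Without domination they may be discontinuous \cite{BV}. With domination, and with the base dynamics kept fixed, they are analytic in the cocycle \cite{R79}. For the derivative of a diffeomorphism the base moves together with the cocycle. Nearby orbits then separate exponentially, and this competes with the exponential loss of memory given by the domination.

For uniformly hyperbolic systems, structural stability and thermodynamic formalism give smooth dependence \cite{KKPW,C,R97}. Beyond them, expansions of order two were found at special algebraic maps by Shub and Wilkinson \cite{SW}, Ruelle \cite{R03} and Dolgopyat \cite{D}. Differentiability of invariant bundles along the center direction was studied in \cite{PSW}.

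The work closest to ours is by Saghin, Valenzuela-Henr\'iquez and V\'asquez \cite{SVV}. Their main theorem concerns two complementary bundles of a map $f_0$, of classes $C^\alpha$ and $C^\beta$ with $\alpha,\beta<1$. It gives an expansion of order $\alpha+\beta$ for the integrated exponent at $f_0$, with a logarithmic loss if $\alpha+\beta=1$. They reach order two when both bundles are $C^1$. They ask whether $\alpha+\beta$ is optimal, and whether the exponent can fail to be $C^\infty$. Here we prove a theorem that is valid for all orders and on whole intervals of parameters, and we show that it is sharp.

\subsection{The basic setting}

Let $M$ be a closed Riemannian manifold of dimension $d$. Write $m(L)=\|L^{-1}\|^{-1}$. A continuous splitting $TM=F\oplus E$, invariant under a diffeomorphism $f$, is \emph{dominated} if for some $n\ge1$
\[
\theta_n(x):=\frac{\|Df^n|_{F(x)}\|}{m(Df^n|_{E(x)})}<1\qquad\text{for all }x\in M .
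\]
A splitting $G^1\oplus\dots\oplus G^\ell$ into $\ell\geq1$ nonzero invariant bundles is dominated if the same condition holds for each pair $G^i,G^{i+1}$.

\medskip
\noindent{\bf Hypothesis (H).} {\it Let $r\in\{2,3,\dots,\infty\}$.
\begin{enumerate}
\item $(f_t)_{t\in I}$ is a $C^r$ family of diffeomorphisms of $M$, with $I\ni0$ an open interval.
\item $f=f_0$ has a dominated splitting $TM=F\oplus E$ with $F,E\neq0$.
\item Every $f_t$ preserves a probability $\mu$ with smooth positive density.
\end{enumerate}}
\medskip

For small $t$ the splitting has a continuation $F_t\oplus E_t$, and we study
\[
\lambda(t)=\int_M\log|\det Df_t|_{E_t}|\,d\mu .
\]
The middle bundle of a dominated splitting $E^1\oplus E^2\oplus E^3$ is also covered, since its exponent is the difference of those of $E^2\oplus E^3$ and $E^3$. We say that $\lambda$ has an \emph{expansion of order $s$} at $t_0$ if it differs from a polynomial by $O(|t-t_0|^s)$.

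\subsection{Regularity of the integrated Lyapunov exponent}

For a nonzero continuous invariant bundle $G$, define the \emph{bunching exponents along $G$} by
\begin{align*}
\alpha(G)&=\sup\{a\ge0:\ \theta_n\,\|Df^n|_G\|^{a}<1\text{ on $M$ for some }n\},\\
\beta(G)&=\sup\{b\ge0:\ \theta_n\, m(Df^n|_G)^{-b}<1\text{ on $M$ for some }n\}.
\end{align*}
They lie in $(0,\infty]$, and Lemma~\ref{le:exp} computes them from the Lyapunov spectra of $f$. If $G$ is uniformly contracted then $\alpha(G)=\infty$, and if it is uniformly expanded then $\beta(G)=\infty$. Put
\[
\sigma(f)=\sup\ \min_{1\le i\le\ell}\big(\alpha(G^i)+\beta(G^i)\big),
\]
where the supremum is over all dominated splittings $TM=G^1\oplus\dots\oplus G^\ell$. This number also depends on the fixed splitting $F\oplus E$, through $\theta_n$. It is lower semicontinuous in the $C^1$ topology, because dominated splittings vary continuously and the defining inequalities are open.

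\begin{maintheorem}\label{A}
Assume {\rm(H)}. For every $s<\sigma(f)$ with $s\le r-1$, the function $\lambda$ is of class $C^s$ on a neighborhood of $0$.
\end{maintheorem}

The numbers $\alpha(TM)$ and $\beta(TM)$ are the exponents of regularity that the invariant section theorem \cite{HPS} provides for $F$ and $E$. So the trivial choice $\ell=1$ already turns the bound obtained from \cite{SVV} and bunching into regularity on an interval, with no restriction to exponents below one. The main gain is that, for the volume, both exponents are measured along \emph{the same bundle} $G^i$. For a partially hyperbolic map only the center counts, however rough $E$ and $F$ may be in the other directions.

The following picture motivates the statement. Suppose that along an orbit segment a direction is first contracted by $e^{-D}$ and then expanded by $e^{D}$. A displacement of size $t$ in the middle becomes one of size $e^Dt$ at an end, and no change of the initial point avoids this. The domination gives the segment a weight of at most about $e^{-\beta D}e^{-\alpha D}$. So $\lambda$ should behave like a sum of terms $e^{-(\alpha+\beta)D}\cos(e^Dt)$.

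\subsection{A first application: dimension three}

We call $f$ \emph{partially hyperbolic} if it has a dominated splitting $E^s\oplus E^c\oplus E^u$ with $E^s$ uniformly contracted and $E^u$ uniformly expanded. Let $\lambda^s,\lambda^c,\lambda^u$ be the integrated exponents; their sum is zero. Let $\sigma^u(f)$ and $\sigma^s(f)$ be the values of $\sigma(f)$ for $E=E^u$ and for $F=E^s$.

\begin{maincor}\label{B}
Let $f$ be volume preserving and partially hyperbolic. If $\dim E^c=\dim E^u=1$, then $\sigma^u(f)>d$. If $d=3$, then $\lambda^s,\lambda^c,\lambda^u$ are $C^3$ along every $C^4$ family of volume preserving partially hyperbolic diffeomorphisms. Along $C^5$ families they are locally $C^{3+\varepsilon}$ for some $\varepsilon>0$.
\end{maincor}

No pinching is assumed. By Pesin's formula \cite{P}, the metric entropy of the ergodic members of such a three-dimensional family is $\max\{\lambda^u,-\lambda^s\}$, the maximum of two $C^3$ functions. In \cite{SVV} it is shown to be Lipschitz when the rates force the bundles to be better than $\frac12$-H\"older.

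\subsection{A second application: bunched and neutral centers}

Put $s_+=\|Df^n|_{E^s}\|$, $c_+=\|Df^n|_{E^c}\|$, $c_-=m(Df^n|_{E^c})$ and $u_-=m(Df^n|_{E^u})$. As in \cite{W}, a partially hyperbolic map is \emph{$b$-bunched}, $b\ge1$, if for some $n$ and at every point
\[
c_+^b<u_-,\qquad c_+<u_-c_-^b,\qquad s_+<c_-^b,\qquad s_+c_+^b<c_- .
\]

\begin{maincor}\label{C}
Let $f$ be volume preserving.
\begin{enumerate}
\item If $f$ is partially hyperbolic and $b$-bunched, then $\sigma^s(f),\sigma^u(f)>2b-1$.
\item Suppose that $f$ is a toral automorphism, or that $f$ is partially hyperbolic and the center exponents of all its ergodic measures are nonpositive (or are all nonnegative). Then $\sigma(f)=\infty$ for every dominated splitting $F\oplus E$. So for each $j$ there is a $C^1$ neighborhood of $f$ in which $\lambda$ is $C^j$ along all volume preserving $C^{j+1}$ families. Along $C^\infty$ families, $\lambda$ has expansions of all orders at $f$.
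\end{enumerate}
\end{maincor}

Part (2) applies to the time-one map of any volume preserving Anosov flow. It extends to all orders the expansions for the volume in \cite{SW,R03,D}.

\subsection{Arbitrary invariant measures}

For a general measure we cannot integrate by parts, but the rule of \cite{SVV} that regularities add up still holds over the whole range.

\begin{maintheorem}\label{D}
Let $f_t$ be a $C^\infty$ family of diffeomorphisms preserving a Borel probability $\mu$, and let $TM=F_t\oplus E_t$ be invariant splittings. Suppose that $(t,x)\mapsto F_t(x)$ is $C^\alpha$ and $(t,x)\mapsto E_t(x)$ is $C^\beta$, for some $\alpha,\beta>0$. Then $\lambda$ is locally $C^s$ for every $s<\alpha+\beta$.
\end{maintheorem}

The hypothesis is joint regularity in $(t,x)$, whereas \cite{SVV} assumes regularity only for the bundles of $f_0$. Part (2) of the next theorem shows that the latter cannot give more than order two in general.

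\subsection{Optimality}

\begin{maintheorem}\label{E}
Let $\alpha,\beta>0$.
\begin{enumerate}
\item There is a $C^\infty$ family $(f_t)_{|t|<1}$ of volume preserving partially hyperbolic diffeomorphisms of a closed manifold, with dominated splittings $F_t\oplus E_t$, such that:
\begin{enumerate}
\item for all $t$, $\alpha(E_t^c)=\alpha$, $\beta(E^c_t)=\beta$ and $\sigma(f_t)=\alpha+\beta$;
\item $F_t(x)$ is $C^{\alpha'}$ and $E_t(x)$ is $C^{\beta'}$ in $(t,x)$, for all $\alpha'<\alpha$, $\beta'<\beta$;
\item there is no parameter at which $\lambda$ has an expansion of order $\alpha+\beta$.
\end{enumerate}
\item There is a $C^\infty$ family satisfying {\rm(H)} such that $F_0$ and $E_0$ are $C^\infty$, but $\lambda$ has no expansion of order $2+\alpha+\beta$ at $0$.
\end{enumerate}
\end{maintheorem}

In (1), $\lambda$ is locally $C^s$ if and only if $s<\sigma(f_t)$, so Theorem~\ref{A} fails at the endpoint. If $\alpha+\beta\le1$, then $\lambda$ is nowhere differentiable. By (b), the exponent $\alpha+\beta$ cannot be raised in Theorem~\ref{D} or in the main theorem of \cite{SVV}, even for the volume. This answers the two questions recalled above.

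\subsection{A further question}

The examples of Theorem~\ref{E} have a center of large dimension. We do not know whether the number $3$ in Corollary~\ref{B} is optimal, or even whether the exponents of a partially hyperbolic family in dimension three can fail to be $C^\infty$.

\subsection{Organization of the paper}

Section~\ref{s2} writes $\lambda$ as a series of integrals over orbit segments, using the second differences of the avalanche principle \cite{GS}. Section~\ref{s3} differentiates such integrals along a vector field on the space of segments. Integration by parts along unstable leaves is standard in linear response \cite{R97,NT}. Our vector field is a least norm solution of the linearized orbit equation, as in least squares shadowing \cite{WHB}, and we integrate by parts as in Malliavin calculus \cite{N}. The new ingredient is the system of weights of Lemma~\ref{le:weights}, which gives the sharp cost of each derivative. Theorem~\ref{A} and its corollaries are proved in Section~\ref{s4}, Theorem~\ref{D} in Section~\ref{s5}, and Theorem~\ref{E} in Section~\ref{s6}.

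\section{Definitions and preliminary results}\label{s2}

\subsection{The bunching exponents}

For an ergodic measure $\nu$ of $f$, let $\chi^+(G,\nu)$ and $\chi^-(G,\nu)$ be the largest and the smallest Lyapunov exponents in $G$. Put $\gap(\nu)=\chi^-(E,\nu)-\chi^+(F,\nu)$. By domination, $\gap(\nu)$ is bounded below by a positive constant.

We use the following theorem of Schreiber \cite{Sc}. If $(\psi_n)$ is a subadditive sequence of continuous functions over a continuous map of a compact metric space, then
\begin{equation}\label{eq:Sch}
\lim_n\tfrac1n\max\psi_n=\inf_n\tfrac1n\max\psi_n=\sup_{\nu\text{ ergodic}}\ \lim_n\tfrac1n\int\psi_n\,d\nu .
\end{equation}

\begin{lema}\label{le:exp}
With infima over ergodic measures, and with $c/0=\infty$,
\[
\alpha(G)=\inf_\nu\frac{\gap(\nu)}{\max\{\chi^+(G,\nu),0\}},\qquad
\beta(G)=\inf_\nu\frac{\gap(\nu)}{\max\{-\chi^-(G,\nu),0\}} .
\]
For $0\le a<\alpha(G)$ and $0\le b<\beta(G)$, the inequalities in the definitions of $\alpha(G)$ and $\beta(G)$ hold for all large $n$.
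\end{lema}

\begin{proof}
For $\psi_n=\log(\theta_n\|Df^n|_G\|^a)$, the number \eqref{eq:Sch} equals $\sup_\nu(a\chi^+(G,\nu)-\gap(\nu))$. This is negative if $a$ is below the first infimum, and positive if $a$ is above it. The argument for $\beta(G)$ is the same.
\end{proof}

In particular the exponents do not depend on the metric. We embed $M$ in some $\R^N$ and use the induced metric.

\subsection{Adapted rates}

Until the end of the proof of Theorem~\ref{A}, assume (H) with $r$ finite, which is no loss. Fix $s<\sigma(f)$ with $s\le r-1$. Choose a dominated splitting $G^1\oplus\dots\oplus G^\ell$ and numbers $0<\alpha_i<\alpha(G^i)$, $0<\beta_i<\beta(G^i)$ such that
\[
\kappa:=\min_i(\alpha_i+\beta_i)>s .
\]
Put $a_i=1/\alpha_i$, $b_i=1/\beta_i$ and $a_0=b_{\ell+1}=0$. Replacing $f_t$ by an iterate multiplies $\lambda$ by a constant. So we may assume that the domination inequalities, and the bunching inequalities for $\alpha_i,\beta_i$, all hold with $n=1$.

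\begin{lema}\label{le:rates}
There are smooth functions $\gamma>0$ and $\varphi_0\le\dots\le\varphi_\ell$ on $M$, and a compact neighborhood $J$ of $0$, such that for $t\in J$
\begin{align}
&\|Df_t|_{F_t}\|\le e^{-\gamma}\,m(Df_t|_{E_t}),\label{eq:r1}\\
&e^{\varphi_{i-1}}\le m(Df_t|_{G^i_t})\le\|Df_t|_{G^i_t}\|\le e^{\varphi_i}\qquad(1\le i\le\ell),\label{eq:r2}\\
&-b_{i+1}\gamma\le\varphi_i\le a_i\gamma\qquad(0\le i\le\ell).\label{eq:r3}
\end{align}
\end{lema}

\begin{proof}
Take a smooth $\gamma>0$ slightly below $-\log\theta_1$, so that $\log\|Df|_{G^i}\|<a_i\gamma$ and $\log m(Df|_{G^i})>-b_i\gamma$ for all $i$. Then for $0\le i\le\ell$
\[
\max\{\log\|Df|_{G^i}\|,\,-b_{i+1}\gamma\}<\min\{\log m(Df|_{G^{i+1}}),\,a_i\gamma\},
\]
where terms with $G^0$ or $G^{\ell+1}$ are omitted. Choose $\varphi_i$ smooth and strictly between the two sides. The strict inequalities persist for small $t$.
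\end{proof}

\subsection{The space of orbit segments}

Let $\pi:U\to M$ be the nearest point projection of a tubular neighborhood. We take $U$ so thin that $D\pi(x)$ restricts to an automorphism of $T_{\pi x}M$ for every $x\in U$. Choose $\varrho\in C_c^\infty(U)$ with $\pi_*(\varrho\,dx)=\mu$. Put $g_t=f_t\circ\pi:U\to M$, and extend $\gamma$ and $\varphi_i$ to $U$ by composing with $\pi$.

For $x=(x_0,\dots,x_n)\in U^{n+1}$, not necessarily an orbit, put
\[
\Gamma_j=\sum_{p<j}\gamma(x_p),\qquad\Gamma=\Gamma_n .
\]
For a function $u(t,x)$ that vanishes when $x_0\notin\supp\varrho$, put
\[
\langle u\rangle(t)=\int_Uu\big(t,x_0,g_t(x_0),\dots,g_t^n(x_0)\big)\,dx_0 .
\]
Let $\OO_n$ be the set of $(t,x)$ with $t\in J$, $x_0\in\supp\varrho$ and $x_{j+1}=g_t(x_j)$ for all $j<n$.

\medskip
\noindent{\bf Notation.} The letter $C$ denotes constants independent of $n$, of indices between $0$ and $n$, and of the point of $\OO_n$. The sign $\asymp$ means equality up to a factor between $1/C$ and $C$. We write $u\prec w$ if $u$ is $C^{r-1}$ near $\OO_n$ and all its partial derivatives of orders $0,\dots,r-1$ are bounded by $Cn^Cw$ \emph{at the points of $\OO_n$}. The derivatives are taken in the independent variables $t,x_0,\dots,x_n$. For vectors and matrices the notation applies to the entries. By the Leibniz rule, $u\prec w$ and $u'\prec w'$ imply $uu'\prec ww'$.

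\subsection{A series for the exponent}

Let $k=\dim E$ and $A(t,y)=\bigwedge^k(Dg_t(\pi y))$, a matrix acting on $\bigwedge^k\R^N$. Write $|\cdot|$ for the Hilbert--Schmidt norm and $A_j=A(t,x_j)$. For $n\ge2$ put
\[
Q=A_{n-1}\cdots A_1,\qquad\Phi_n=\log\frac{|A_nQA_0|\,|Q|}{|A_nQ|\,|QA_0|}.
\]
Finally let $L_n(t)=\int_M\log|A(t,f_t^{n-1}y)\cdots A(t,y)|\,d\mu(y)$, a $C^{r-1}$ function.

\begin{lema}\label{le:series}
We have $\Phi_n\prec e^{-\Gamma}$, and on $J$
\[
\lambda=L_2-L_1+\sum_{n\ge2}\langle\varrho(x_0)\Phi_n\rangle .
\]
\end{lema}

\begin{proof}
At a point of $\OO_n$, let $\Delta_{ij}=|\det Df_t^{j-i}|_{E_t(\pi x_i)}|$. The matrix $A_{j-1}\cdots A_i$ is the $k$-th exterior power of $Df_t^{j-i}(\pi x_i)$ composed with the orthogonal projection onto the tangent space. The angle between $E_t$ and $F_t$ is bounded below. So by \eqref{eq:r1} its first singular value is $\asymp\Delta_{ij}$, and its second is at most $C\Delta_{ij}e^{\Gamma_i-\Gamma_j}$. That is,
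\begin{equation}\label{eq:sv}
|A_{j-1}\cdots A_i|\asymp\Delta_{ij},\qquad
\big|{\textstyle\bigwedge^2}(A_{j-1}\cdots A_i)\big|\le C\Delta_{ij}^2\,e^{\Gamma_i-\Gamma_j}.
\end{equation}
Both right hand sides are multiplicative under concatenation of segments, and they are $\asymp1$ for a single step.

A derivative of order at most $r-1$ of $Q$ is a sum of at most $Cn^C$ products, in each of which at most $r-1$ factors have been differentiated. Apply \eqref{eq:sv} to the blocks between those factors, and argue in the same way for $\bigwedge^2Q=\bigwedge^2A_{n-1}\cdots\bigwedge^2A_1$. With $\Delta=\Delta_{1n}$, we obtain
\[
Q\prec\Delta,\qquad{\textstyle\bigwedge^2}Q\prec\Delta^2e^{-\Gamma}.
\]

Put $P=|A_nQ|^2|QA_0|^2$ and $\Theta=|A_nQA_0|^2|Q|^2-P$. With $S=A_n^TA_n$ and $R=A_0A_0^T$, expanding the norms gives
\[
\Theta=\sum_{a,b,i,j,p,q}S_{ai}R_{jb}\big[(Q_{ab}Q_{pq})(Q_{ij}Q_{pq})-(Q_{aq}Q_{pb})(Q_{iq}Q_{pj})\big].
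\]
Each square bracket has the form $XY-X'Y'=(X-X')Y+X'(Y-Y')$, where $X-X'$ and $Y-Y'$ are, up to sign, $2\times2$ minors of $Q$, or zero. Hence $\Theta\prec\Delta^4e^{-\Gamma}$. Since $P\asymp\Delta^4$ and $P\prec\Delta^4$, we have $1/P\prec\Delta^{-4}$, and so $\Theta/P\prec e^{-\Gamma}$. By \eqref{eq:sv}, $1+\Theta/P\asymp1$. The chain rule now gives $\Phi_n=\frac12\log(1+\Theta/P)\prec e^{-\Gamma}$.

Because $\mu$ is invariant, $\langle\varrho\Phi_n\rangle=L_{n+1}-2L_n+L_{n-1}$. These terms decay exponentially, so $L_{n+1}-L_n$ converges. Its limit is $\lambda$, since $L_n=n\lambda+O(1)$ by \eqref{eq:sv}.
\end{proof}

\section{Differentiating integrals over orbit segments}\label{s3}

\subsection{The weights}

We need weights $\rho_j$ that stay roughly between $1$ and $e^{\Gamma/\kappa}$, and whose rate of growth passes, as $j$ increases, through the successive gaps of the splitting $G^1\oplus\dots\oplus G^\ell$.

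Put $D=\Gamma/\kappa$ and $S^i_j=\sum_{p<j}\varphi_i(x_p)$. For $0\le i\le\ell$ and $0\le j,p\le n$, define the following smooth functions on $U^{n+1}$:
\begin{gather*}
c_{i,p}=\big(1+e^{a_i(\Gamma-\Gamma_p)-D}+e^{b_{i+1}\Gamma_p-D}\big)^{-1},\\
\rho^i_j=\sum_{p=0}^nc_{i,p}\,e^{S^i_j-S^i_p},\qquad\rho_j=\sum_{i=0}^\ell\rho^i_j .
\end{gather*}
By construction,
\begin{equation}\label{eq:rhoi}
\rho^i_{j+1}=e^{\varphi_i(x_j)}\rho^i_j .
\end{equation}

\begin{lema}\label{le:weights}
We have $\frac13\le\rho_j\le(\ell+1)(n+1)e^D$. Moreover $\rho_j\prec e^D$, $1/\rho_j\prec1$ and $\rho_{j-1}/\rho_j\prec1$.
\end{lema}

\begin{proof}
By \eqref{eq:r3}, $S^i_j-S^i_p\le a_i(\Gamma-\Gamma_p)$ if $j\ge p$, and $S^i_j-S^i_p\le b_{i+1}\Gamma_p$ if $j\le p$. So every term of $\rho^i_j$ is at most $e^D$.

For the lower bound, let $i$ be the least index with $b_{i+1}\Gamma_j\le D$. It exists because $b_{\ell+1}=0$. We claim that $a_i(\Gamma-\Gamma_j)\le D$. This is clear if $i=0$. If $i\ge1$, then $\Gamma_j>\beta_iD$, so
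\[
\Gamma-\Gamma_j<(\kappa-\beta_i)D\le\alpha_iD .
\]
Hence $\rho_j\ge c_{i,j}\ge\frac13$.

All the exponentials in the definition satisfy $h\prec h$. Among positive functions this property is preserved by sums, by products of two factors and by reciprocals. So it holds for $\rho_j$, $1/\rho_j$ and $\rho_{j-1}/\rho_j$. The last function is bounded, by \eqref{eq:rhoi}.
\end{proof}

\subsection{The linearized orbit equation}

\begin{lema}\label{le:solve}
Let $(t,x)\in\OO_n$ and $Y_1,\dots,Y_n\in\R^N$. There are $W_0,\dots,W_n\in\R^N$ such that
\[
W_j-Dg_t(x_{j-1})W_{j-1}=Y_j\quad(1\le j\le n),\qquad
\max_j\frac{|W_j|}{\rho_j}\le Cn\max_p\frac{|Y_p|}{\rho_p}.
\]
\end{lema}

\begin{proof}
Suppose first that $x_0\in M$. Along the orbit, split $\R^N$ into the normal space and the spaces $G^i_t$. The projections are uniformly bounded, so we may treat each component separately. The normal space is killed by $Dg_t$, and there we take $W_0=0$ and $W_j=Y_j$.

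Now let $Y_p\in G^i_t(x_p)$ for all $p$. Put $\rho_j^+=\sum_{h\ge i}\rho^h_j$ and $\rho^-_j=\sum_{h<i}\rho^h_j$. By \eqref{eq:rhoi} and \eqref{eq:r2},
\[
\frac{\rho^-_{j+1}}{\rho^-_j}\le m(Df_t|_{G^i_t(x_j)})\le\|Df_t|_{G^i_t(x_j)}\|\le\frac{\rho^+_{j+1}}{\rho^+_j}.
\]
In particular $\rho^+_j/\rho^-_j$ is nondecreasing in $j$. Let $j_*$ be the last index at which this ratio is at most one, and put $j_*=0$ if there is none. Then $\rho_p\le2\rho_p^+$ for $p>j_*$, and $\rho_p\le2\rho_p^-$ for $1\le p\le j_*$. Therefore
\[
\|Df_t^{j-p}|_{G^i_t(x_p)}\|\le
\begin{cases}
\rho^+_j/\rho^+_p\le2\rho_j/\rho_p&\text{if }j_*<p\le j,\\
\rho^-_j/\rho^-_p\le2\rho_j/\rho_p&\text{if }j<p\le j_*.
\end{cases}
\]
The vectors
\[
W_j=\sum_{j_*<p\le j}Df_t^{j-p}\,Y_p-\sum_{j<p\le j_*}Df_t^{j-p}\,Y_p
\]
solve the equations and satisfy the bound.

If $x_0\notin M$, solve the problem for the orbit of $\pi x_0$, which has the same weights. This gives $W_0\in T_{\pi x_0}M$. Replace $W_0$ by its preimage in $T_{\pi x_0}M$ under $D\pi(x_0)$, which has comparable norm.
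\end{proof}

This solution is not smooth in $(t,x)$, since it uses the invariant bundles. The solution of least weighted norm is smooth, and it obeys the same kind of bound.

\begin{prop}\label{p:W}
There are $C^{r-1}$ maps $W_0,\dots,W_n:I\times U^{n+1}\to\R^N$ such that $W_j\prec e^{\Gamma/\kappa}$ and, on all of $I\times U^{n+1}$,
\begin{equation}\label{eq:W}
W_j-Dg_t(x_{j-1})W_{j-1}=\partial_tg_t(x_{j-1})\qquad(1\le j\le n).
\end{equation}
\end{prop}

\begin{proof}
In the unknowns $w_j=W_j/\rho_j$, the system \eqref{eq:W} reads $Lw=y$, where
\[
(Lw)_j=w_j-\frac{\rho_{j-1}}{\rho_j}Dg_t(x_{j-1})w_{j-1},\qquad y_j=\frac{\partial_tg_t(x_{j-1})}{\rho_j}.
\]
The matrix $L$ is onto at every point, so $w=L^T(LL^T)^{-1}y$ is a $C^{r-1}$ solution. Lemma~\ref{le:weights} gives $L\prec1$ and $y\prec1$.

At points of $\OO_n$, Lemma~\ref{le:solve} shows that every vector has a preimage under $L$ that is at most $Cn^2$ times longer. Hence $\|(LL^T)^{-1}\|\le Cn^4$ there. Repeated use of $\partial(B^{-1})=-B^{-1}(\partial B)B^{-1}$ gives $(LL^T)^{-1}\prec1$. Thus $w\prec1$, and $W_j=\rho_jw_j\prec e^D$.
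\end{proof}

\subsection{Integration by parts}

Regard $W=(W_0,\dots,W_n)$ as a vector field on $U^{n+1}$, and define
\[
\DD u=\partial_tu+\dv_x(uW).
\]

\begin{lema}\label{le:ibp}
Let $u$ be $C^1$ near $\OO_n$ and zero when $x_0\notin\supp\varrho$. Then $\frac d{dt}\langle u\rangle=\langle\DD u\rangle$ on the interior of $J$.
\end{lema}

\begin{proof}
Put $z_j=x_j-g_t(x_{j-1})$. The change of variables $(t,x)\mapsto(t,x_0,z_1,\dots,z_n)$ is $C^2$ and has Jacobian one, so it preserves divergences. By \eqref{eq:W}, the vector field $Z=\partial_t+W$ annihilates every $z_j$. In the new variables it is therefore $\partial_t+W_0\cdot\partial_{x_0}$, and
\[
\DD u=\dv(uZ)=\partial_tu+\dv_{x_0}(uW_0),
\]
with derivatives now taken at fixed $z$. Set $z=0$ and integrate in $x_0$. The last term has integral zero.
\end{proof}

\section{Regularity for the volume (Proofs of Theorem~\ref{A} and its corollaries)}\label{s4}

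\begin{proof}[Proof of Theorem~\ref{A}]
Choose $\psi\in C_c^\infty(-1,1)$ with $\sum_{q\in\mathbb Z}\psi(\cdot-q)=1$, and put
\[
u_{n,q}=\varrho(x_0)\,\psi(\Gamma-q)\,\Phi_n .
\]
This function vanishes unless $q\ge0$ and $n\le C(q+1)$, because $\Gamma\ge n\min\gamma$. On its support $|\Gamma-q|<1$. By Lemma~\ref{le:series},
\begin{equation}\label{eq:final}
\lambda=L_2-L_1+\sum_{n,q}\langle u_{n,q}\rangle .
\end{equation}

Let $0\le j\le r-1$. The function $\DD^ju_{n,q}$ is a sum of at most $Cn^C$ products. Each product consists of one derivative of $u_{n,q}$ and at most $j$ derivatives of components of $W$, all of orders between $0$ and $j$. By Lemmas~\ref{le:series} and~\ref{le:ibp} and Proposition~\ref{p:W},
\[
\Big|\frac{d^j}{dt^j}\langle u_{n,q}\rangle\Big|=|\langle\DD^ju_{n,q}\rangle|\le C(q+1)^Ce^{-q}e^{jq/\kappa}.
\]
If $s$ is not an integer, interpolate between $j=\lfloor s\rfloor$ and $j=\lceil s\rceil\le r-1$. In all cases
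\[
\|\langle u_{n,q}\rangle\|_{C^s}\le C(q+1)^Ce^{-q(1-s/\kappa)}.
\]
Since $s<\kappa$, the series \eqref{eq:final} converges absolutely in $C^s$ on the interior of $J$.
\end{proof}

For a partially hyperbolic map and any dominated splitting $F\oplus E$, Lemma~\ref{le:exp} gives $\alpha(E^s)=\beta(E^u)=\infty$. Hence
\begin{equation}\label{eq:ph}
\sigma(f)\ge\alpha(E^c)+\beta(E^c).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{B}]
Take $E=E^u$, and let $\nu$ be ergodic with center exponent $\chi^c<0$. The $d$ exponents of $\nu$ add up to zero, because $f$ preserves a volume. The $d-2$ stable ones are below $\chi^c$. So the unstable exponent is at least $(d-1)|\chi^c|$, and $\gap(\nu)\ge d|\chi^c|$. By Lemma~\ref{le:exp}, $\beta(E^c)\ge d$. Since $\alpha(E^c)>0$, \eqref{eq:ph} gives $\sigma^u(f)>d$.

If $d=3$, apply Theorem~\ref{A} at each parameter to $f_t$ and to $f_t^{-1}$. This gives the regularity of $\lambda^u$ and $\lambda^s$, and hence of $\lambda^c=-\lambda^s-\lambda^u$.
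\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
(1) Take $E=E^u$, so that $\gap(\nu)=\chi^-(E^u,\nu)-\chi^+(E^c,\nu)$. By subadditivity, the first two bunching inequalities give an $\varepsilon>0$ such that, for all $\nu$,
\[
\gap(\nu)\ge(b-1)\chi^+(E^c,\nu)+\varepsilon,\qquad\gap(\nu)\ge-b\,\chi^-(E^c,\nu)+\varepsilon .
\]
So $\alpha(E^c)>b-1$ and $\beta(E^c)>b$, and \eqref{eq:ph} applies. The other two inequalities give the same bound for $\sigma^s(f)$.

(2) In the partially hyperbolic case, $\alpha(E^c)$ or $\beta(E^c)$ is infinite by Lemma~\ref{le:exp}. For a toral automorphism, group the generalized eigenspaces by the modulus of the eigenvalue. Each resulting bundle has a single exponent, so again one of its two bunching exponents is infinite. The other claims follow from Theorem~\ref{A} and the lower semicontinuity of $\sigma$.
\end{proof}

\section{The case of an arbitrary measure (Proof of Theorem~\ref{D})}\label{s5}

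As in \cite{SVV}, we use that the error in a Rayleigh quotient is bilinear in the errors of the two bundles. We apply this at every scale.

\begin{proof}
Restrict $t$ to a compact interval. View the bundles as fields of orthogonal projections of $\R^N$, and extend them to $U$ by $\pi$. Convolve in $(t,x)$ at scale $\delta$ with a kernel having enough vanishing moments, and retract smoothly onto the Grassmannian bundles of $M$. For small $\delta$ this gives smooth bundles $E^\delta_t$ and $F^\delta_t$ at distances $O(\delta^\beta)$ and $O(\delta^\alpha)$ from $E_t$ and $F_t$. Their derivatives of order $j$ in $(t,x)$ are $O(\delta^{-j})$.

Let $k=\dim E$ and $A=\bigwedge^kDf_t$. Let $V^\delta$ be a unit $k$-vector spanning $\bigwedge^kE^\delta_t$. Let $\omega^\delta$ be a unit $k$-covector spanning the top exterior power of the annihilator of $F^\delta_t$. Both are defined up to sign. Put
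\[
R^\delta(t)=\int_M\log\left|\frac{\omega^\delta(f_tx)\big(AV^\delta(x)\big)}{\omega^\delta(x)\big(V^\delta(x)\big)}\right|d\mu(x).
\]
Then $\|R^\delta\|_{C^j}\le C_j\delta^{-j}$ for every $j$.

Let $V$ and $\omega$ be the corresponding objects for $E_t$ and $F_t$, normalized by $|V|=1$ and $\omega(V)=1$. By invariance, $AV=\eta\,V\circ f_t$ and $(\omega\circ f_t)A=\eta\,\omega$, where $|\eta|=|\det Df_t|_{E_t}|$. Write $V^\delta=c(V+v)$ and $\omega^\delta=c'(\omega+w)$ with $\omega(v)=0$ and $w(V)=0$. Then $v=O(\delta^\beta)$ and $w=O(\delta^\alpha)$. The absolute value of the quotient in $R^\delta$ equals
\[
\frac{|c'\circ f_t|}{|c'|}\cdot\frac{|\eta+(w\circ f_t)(Av)|}{|1+w(v)|}.
\]
The logarithm of the first factor has integral zero. Hence $R^\delta=\lambda+O(\delta^{\alpha+\beta})$.

So $R^{\delta/2}-R^\delta$ is $O(\delta^{\alpha+\beta})$ in $C^0$ and $O(\delta^{-j})$ in $C^j$. By interpolation, its $C^s$ norm is $O(\delta^{(\alpha+\beta)(1-s/j)-s})$. If $s<\alpha+\beta$ and $j$ is large, this power of $\delta$ is positive. Summing over dyadic $\delta$ proves that $\lambda$ is $C^s$.
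\end{proof}

\section{Optimality (Proof of Theorem~\ref{E})}\label{s6}

The notation of this section is independent of the previous proofs. Put
\[
s=\alpha+\beta,\qquad a=1/\alpha,\qquad b=1/\beta,\qquad x_*=\beta/s .
\]
Then $bx_*=a(1-x_*)=1/s<\min\{a,b\}$.

We realize the picture described after Theorem~\ref{A} on a sequence of invariant sets. A slow periodic clock, built by conjugating rational rotations in the manner of \cite{AK}, runs a hyperbolic flow backwards and then forwards. The parameter acts at the turning point.

\subsection{A hyperbolic flow}

Let $B$ be the companion matrix of $X^n-3X^{n-1}-1$, with $n\ge3$ odd, so that $\det B=1$. It has a simple eigenvalue $e^\eta\in(3,4)$. By Rouch\'e's theorem the other eigenvalues $\xi$ lie in the unit disk, and they satisfy $|\xi|^{n-1}=|\xi-3|^{-1}\ge1/4$. Fix $n$ so large that
\begin{equation}\label{eq:B}
-\min\{a/b,\,b/a\}\le\eta^{-1}\log|\xi|<0
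\end{equation}
for all of them. Let $v$ be an eigenvector for $e^\eta$ with first coordinate $1/2\pi$.

Let $Y=(\T^n\times\R)/\big((y,u+\eta)\sim(By,u)\big)$, with its normalized volume and the flow $\phi^\tau(y,u)=(y,u+\tau)$. Choose $\iota,\iota_0\in C_c^\infty(0,\eta)$ with $0\le\iota_0\le1$, $\iota_0\not\equiv0$ and $\iota=1$ on $\supp\iota_0$. For $0\le u<\eta$ put
\[
H_t(y,u)=(y+t\iota(u)v,\,u),\qquad w_0(y,u)=\iota_0(u)(1+\cos2\pi y_1).
\]
The flows $\phi$ and $H$ preserve the volume. For some $c>0$, and for all $D\in\eta\mathbb Z$,
\begin{equation}\label{eq:H}
\phi^D\circ H_t\circ\phi^{-D}=H_{e^Dt},\qquad\int_Yw_0\cdot w_0\circ H_{-t}=c\,(2+\cos t).
\end{equation}

\subsection{The clock}

We construct an area preserving diffeomorphism $T$ of $\T^2$ and three functions $\tau,P,Q$ on $\T^2$. Write $z=(x,p)\in\T^2$. Fix a smooth function $\tau_0(x)$ that vanishes near $0$ and $x_*$, is nonpositive with minimum $-b$ on $[0,x_*]$, and is nonnegative with maximum $a$ on $[x_*,1]$. Fix disjoint open intervals $J_k\subset\T$, $k\ge1$, and points $p_k$ in open intervals $J'_k\Subset J_k$.

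We start from $T=\mathrm{id}$, $\tau=\tau_0$ and $P=Q=0$. At stage $k$ we make modifications compactly supported in $\T\times J_k$, each of $C^k$ norm at most $2^{-k}$. The final objects are then $C^\infty$. Stage $k$ involves an integer $N_k$, which is chosen last and may be taken as large as we wish.

\smallskip
{\bf Step 1: a small excess in the rates.} Take $\psi_k\in C_c^\infty(J'_k)$ with $0\le\psi_k\le\varepsilon_k$ and $\psi_k=\varepsilon_k>0$ near $p_k$. Replace $\tau$ by $(1+\psi_k(p))\tau_0(x)$ on $\T\times J_k$. We take $\psi_k$ so small that $(1+\varepsilon_k)/s<\min\{a,b\}$, and that the integral of $(1+\varepsilon_k)|\tau_0|$ over each of the arcs $[0,x_*]$ and $[x_*,1]$ is less than $1/s$.

\smallskip
{\bf Step 2: spending most of the time near the extreme rates.} Choose $d_k\in\eta\mathbb Q$ with $1/s<d_k<(1+\varepsilon_k)/s$. There is a vector field $X_k(x)\partial_x$ on $\T$, vanishing near $0$ and $x_*$, whose time-one map $g_k$ satisfies
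\[
-\int_0^{x_*}(1+\varepsilon_k)\,\tau_0\circ g_k\,dx=\int_{x_*}^1(1+\varepsilon_k)\,\tau_0\circ g_k\,dx=d_k .
\]
Indeed, by pushing most of an arc towards an extremum of $\tau_0$, the corresponding integral can be moved continuously from a value below $1/s$ to one arbitrarily close to $(1+\varepsilon_k)/s$. The two arcs can be treated independently.

Let $\Psi_k$ be the time-one map of the Hamiltonian $(p-p_k)X_k(x)$, cut off in $p$ so that it is supported in $\T\times J_k'$. It preserves the area and the two rectangles $[0,x_*]\times J_k'$ and $[x_*,1]\times J'_k$. Near $p=p_k$ its first coordinate is $g_k(x)$. So, for $p$ near $p_k$,
\[
\tau\circ\Psi_k(x,p)=S_k'(x),
\]
where $S_k$ is a smooth function on $\T$ that equals $0$ near $0$ and $-d_k$ near $x_*$.

\smallskip
{\bf Step 3: the periodic motion.} Take $N_k$ large with $D_k:=N_kd_k\in\eta\mathbb Z$. Fix $\tilde\psi_k\in C_c^\infty(J_k)$ equal to one on $J'_k$. On $\T\times J_k$ put
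\[
T=\Psi_k\circ R_k\circ\Psi_k^{-1},\qquad R_k(x,p)=(x+\tilde\psi_k(p)/N_k,\ p).
\]
Using a fixed cutoff in $p$ near $p_k$, modify $\tau$ inside $\T\times J_k'$ so that
\begin{equation}\label{eq:cob}
\tau\circ\Psi_k(x,p)=N_k\big(S_k(x+1/N_k)-S_k(x)\big)
\end{equation}
for $p$ in an interval $J_k''\ni p_k$ independent of $N_k$. Both modifications tend to zero in $C^\infty$ as $N_k\to\infty$.

\smallskip
{\bf Step 4: two bump functions.} Let $\Omega_k=\Psi_k((0,1/N_k)\times J_k'')$ and $j_k=\lfloor N_kx_*\rfloor$. The sets $T^j\Omega_k$, $0\le j<N_k$, are disjoint, and $T^{N_k}=\mathrm{id}$ on $\Omega_k$. By \eqref{eq:cob}, for large $N_k$ and $z\in\Omega_k$,
\begin{equation}\label{eq:sums}
\sum_{j<j_k}\tau(T^jz)=-D_k,\qquad\sum_{j<N_k}\tau(T^jz)=0 .
\end{equation}
Put $\delta_k=e^{-\sqrt{N_k}}\le1/6$. Rescaling fixed bump functions, choose $P_k$ supported in $\Omega_k$ with $0\le P_k\le\delta_k$, and $Q_k$ supported in $T^{j_k}\Omega_k$ with $Q_k=\delta_k$ on $T^{j_k}(\supp P_k)$. As $N_k\to\infty$ they tend to zero in $C^\infty$, while $\int P_k^2=e^{-o(N_k)}$. Put $P=\sum P_k$ and $Q=\sum Q_k$.

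\begin{lema}\label{le:clock}
If the $N_k$ are large, every ergodic measure of $T$ has zero Lyapunov exponents and gives $\tau$ a mean in $[-b,a]$.
\end{lema}

\begin{proof}
The map $T$ is conjugate to a twist on each $\T\times J_k$, and $DT$ is the identity elsewhere. So the exponents vanish. Outside the invariant sets $\T\times J'_k$ we have $\tau=\tau_0\in[-b,a]$. An orbit in $\T\times J'_k$ has period $N_k$, and it spends fractions $x_*+O(1/N_k)$ and $1-x_*+O(1/N_k)$ of its time in the two rectangles. The mean of $\tau$ on it therefore has absolute value at most $(1+\varepsilon_k)/s+o(1)$ as $N_k\to\infty$. This is less than $\min\{a,b\}$.
\end{proof}

\subsection{The family and its splittings}

From now on $y$ denotes a point of $Y$. On $\T^2\times Y$ define
\[
\bar f_t(z,y)=\big(Tz,\ \phi^{\tau(z)}H_{tQ(z)}y\big),\qquad w(z,y)=P(z)w_0(y)\in[0,\tfrac13],
\]
\[
A=\begin{pmatrix}e^{1/2}&0\\0&e^{-1/2}\end{pmatrix}\begin{pmatrix}1&w\\w&1+w^2\end{pmatrix}\in SL(2,\R).
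\]
Let $Z$ be the quotient of $SL(3,\R)$ by a cocompact lattice \cite{B}. Fix $K$ with $3K>a+b+4$, and put $\hat A=\diag(e^KA,e^{-2K})\in SL(3,\R)$. Our family is
\[
f_t(z,y,g)=\big(\bar f_t(z,y),\ \hat A(z,y)g\big)\qquad\text{on }M=\T^2\times Y\times Z .
\]
It preserves the product volume.

In a right invariant frame on $Z$, the derivative $Df_t$ does not depend on $g$. It is block triangular, with diagonal blocks $D\bar f_t$ and $\Ad\hat A$. Consider an ergodic measure of $f_t$, and let $\bar\tau$ be the mean of $\tau$.

The exponents of $D\bar f_t$ are $0$ and the numbers $\bar\tau\eta^{-1}\log|\xi|$, with $\xi$ an eigenvalue of $B$. This is because $H$ acts on each torus by a translation. By Lemma~\ref{le:clock} and \eqref{eq:B}, they all lie in $[-b,a]$.

The matrix $A$ has nonnegative entries, its upper left entry is at least $e^{1/2}$, and $\|A\|\le e$. So the cocycle $A$ is uniformly hyperbolic, with top exponent $\chi\in[\frac12,1]$. The cocycle $\Ad\hat A$ is the sum of $e^{3K}A$, its dual, and the action of $A$ on $2\times2$ matrices by conjugation. It splits into continuous line bundles with exponents
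\[
3K\pm\chi,\qquad-3K\pm\chi,\qquad\pm2\chi,\qquad0,\ 0 .
\]

By \eqref{eq:Sch}, these bounds on the exponents of each block hold uniformly, up to arbitrarily small errors. The Sacker--Sell spectrum \cite{SS} of a block triangular cocycle lies in the union of the spectra of its diagonal blocks. Each gap in this union thus gives a dominated splitting of $f_t$.

Let $E_t$ be the line with exponent $3K+\chi$, and let $F_t$ be its dominated complement. The gap is $2\chi\ge1$. Let $E^c_t$ be the spectral bundle that contains the exponents in $[-b,a]$, together with $2\chi$ if $a\ge1$ and with $-2\chi$ if $b\ge1$. The remaining exponents give a uniformly contracted bundle $E^s_t$ and a uniformly expanded bundle $E^u_t$. By Lemma~\ref{le:exp},
\begin{equation}\label{eq:lower}
\alpha(E^c_t)\ge1/a=\alpha,\qquad\beta(E^c_t)\ge1/b=\beta .
\end{equation}

We also use the invariant section theorem \cite{HPS}, \cite[Chapter 5]{Sh}. It says that a smooth fiber contraction of rate $\theta$, over a diffeomorphism whose inverse has Lipschitz constant $L\geq1$, has a $C^q$ invariant section whenever $\theta L^q<1$, for any real $q>0$.

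In our frame, $E_t$ is the invariant section of a graph transform over $(t,z,y)\mapsto(t,\bar f_t(z,y))$. For any $\varepsilon>0$, a high iterate, of order $j$, has $\theta\le e^{-(1-\varepsilon)j}$ and $L\le e^{(b+\varepsilon)j}$. So $E_t(x)$ is $C^{\beta'}$ in $(t,x)$ for every $\beta'<1/b$. Using the inverse map, $F_t(x)$ is $C^{\alpha'}$ for every $\alpha'<1/a$. This proves (1b).

\subsection{Computing the exponent}

The matrix $A$ maps $(1,\zeta)$ to $e^{1/2}(1+w\zeta)\,(1,\zeta')$, where
\[
\zeta'=e^{-1}\Big(w+\frac{\zeta}{1+w\zeta}\Big).
\]
This is a contraction of $[0,1]$. If $\zeta_t(z,y)$ is its invariant section over $\bar f_t$, then
\[
\lambda(t)=3K+\frac12+\sum_k\lambda_k(t),\qquad\lambda_k(t)=\int_{\supp P_k\times Y}\log(1+w\zeta_t).
\]

Let $z\in\supp P_k$. During one period the orbit of $z$ meets each of $\supp P$ and $\supp Q$ exactly once. By \eqref{eq:sums} and \eqref{eq:H}, the return map on $\{z\}\times Y$ is
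\[
\phi^{D_k}\circ H_{t\delta_k}\circ\phi^{-D_k}=H_{\Lambda_kt},\qquad\Lambda_k:=\delta_ke^{N_kd_k}.
\]
Therefore
\begin{equation}\label{eq:ric}
\zeta_t(z,H_{\Lambda_kt}y)=e^{-N_k}\Big(w+\frac{\zeta_t}{1+w\zeta_t}\Big)(z,y).
\end{equation}
The iterates of $(t,y)\mapsto(t,H_{\Lambda_kt}y)$ have derivatives of linear growth. So the section theorem shows that each $\lambda_k$ is $C^\infty$. Note that $\lambda_k$ depends only on the choices made at stage $k$.

From \eqref{eq:ric} we get first $0\le\zeta_t\le2e^{-N_k}\max w$ on $\supp P_k\times Y$, and then
\[
\zeta_t(z,y)=e^{-N_k}w(z,H_{-\Lambda_kt}y)+O(e^{-2N_k}\max w).
\]
Together with \eqref{eq:H} this gives, uniformly in $k$ and $t$,
\begin{equation}\label{eq:lk}
\lambda_k(t)=c_ke^{-N_k}(2+\cos\Lambda_kt)+O(e^{-2N_k}),\qquad c_k=c\int P_k^2=e^{-o(N_k)} .
\end{equation}

For part (2) we use a second family, in which $w$ is replaced by $tw$, $|t|<1$. The sign of $t$ in $A$ can be removed by conjugating with $\diag(1,-1)$, so all of the above applies. We mark its exponents with a tilde. The same computation gives
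\begin{equation}\label{eq:lk2}
\tilde\lambda_k(t)=t^2\big[c_ke^{-N_k}(2+\cos\Lambda_kt)+O(e^{-2N_k})\big].
\end{equation}
At $t=0$ the matrix $A$ of this family is constant. So $E_0$ and $F_0$ are $C^\infty$.

\subsection{Conclusion}

Fix an integer $\nu\ge s+3$. Since $sd_k>1$, we can choose the $N_k$ inductively so large that $N_k\ge2N_{k-1}$ and
\begin{equation}\label{eq:choice}
\begin{gathered}
c_ke^{-N_k}\ge k\,(\Lambda_k^{-s}+e^{-2N_k}),\\
\sum_{j<k}\big(\|\lambda_j\|_{C^\nu[-1,1]}+\|\tilde\lambda_j\|_{C^\nu[-1,1]}\big)\le\Lambda_k .
\end{gathered}
\end{equation}
Put $h=\pi/\Lambda_k$, and let $\Delta_h^\nu$ be the forward difference of order $\nu$ and step $h$.

Suppose that $\lambda$ has an expansion of order $s$ at $t_0$. Take $t_k\in2h\mathbb Z$ with $|t_k-t_0|\le2h$. Then $\Delta^\nu_h\lambda(t_k)=O(h^s)$ as $k\to\infty$. We now compute this difference term by term.
\begin{itemize}
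\item The terms $\lambda_j$ with $j<k$ contribute $O(\Lambda_kh^\nu)=O(h^{s+2})$, by \eqref{eq:choice}.
\item The terms with $j>k$ contribute $O(e^{-2N_k})$, by \eqref{eq:lk}.
\item The term $\lambda_k$ contributes $(-2)^\nu c_ke^{-N_k}+O(e^{-2N_k})$.
\end{itemize}
Hence $c_ke^{-N_k}=O(\Lambda_k^{-s}+e^{-2N_k})$, which contradicts \eqref{eq:choice}. This proves (1c).

By (1c) and Theorem~\ref{A}, $\sigma(f_t)\le\alpha+\beta$ for every $t$. Together with \eqref{eq:ph} and \eqref{eq:lower}, this proves (1a).

Finally, suppose that $\tilde\lambda$ has an expansion of order $s+2$ at $0$. Then $\Delta_h^\nu\tilde\lambda(0)=O(h^{s+2})$. By \eqref{eq:lk2} and \eqref{eq:choice}, this difference equals
\[
(-1)^\nu c_ke^{-N_k}h^2\sum_{i=0}^\nu\binom\nu i\,i^2+O(h^2e^{-2N_k})+O(h^{s+2}).
\]
Dividing by $h^2$ gives the same contradiction. This proves (2), and Theorem~\ref{E}. \qed

\begin{thebibliography}{99}

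\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.

\bibitem{BV} J. Bochi and M. Viana, \emph{The Lyapunov exponents of generic volume-preserving and symplectic maps}, Ann. of Math. 161 (2005), 1423--1485.

\bibitem{B} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.

\bibitem{C} G. Contreras, \emph{Regularity of topological and metric entropy of hyperbolic flows}, Math. Z. 210 (1992), 97--111.

\bibitem{D} D. Dolgopyat, \emph{On differentiability of SRB states for partially hyperbolic systems}, Invent. Math. 155 (2004), 389--449.

\bibitem{GS} M. Goldstein and W. Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. 154 (2001), 155--203.

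\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{KKPW} A. Katok, G. Knieper, M. Pollicott and H. Weiss, \emph{Differentiability and analyticity of topological entropy for Anosov and geodesic flows}, Invent. Math. 98 (1989), 581--597.

\bibitem{NT} A. Ni and Y. Tong, \emph{Recursive divergence formulas for perturbing unstable transfer operators and physical measures}, arXiv:2108.13863.

\bibitem{N} D. Nualart, \emph{The Malliavin calculus and related topics}, 2nd ed., Springer, 2006.

\bibitem{P} Ya. B. Pesin, \emph{Characteristic Lyapunov exponents and smooth ergodic theory}, Russian Math. Surveys 32 (1977), no. 4, 55--114.

\bibitem{PSW} C. Pugh, M. Shub and A. Wilkinson, \emph{Partial differentiability of invariant splittings}, J. Stat. Phys. 114 (2004), 891--921.

\bibitem{R79} D. Ruelle, \emph{Analyticity properties of the characteristic exponents of random matrix products}, Adv. Math. 32 (1979), 68--80.

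\bibitem{R97} D. Ruelle, \emph{Differentiation of SRB states}, Comm. Math. Phys. 187 (1997), 227--241.

\bibitem{R03} D. Ruelle, \emph{Perturbation theory for Lyapunov exponents of a toral map: extension of a result of Shub and Wilkinson}, Israel J. Math. 134 (2003), 345--361.

\bibitem{SS} R. J. Sacker and G. R. Sell, \emph{A spectral theory for linear differential systems}, J. Differential Equations 27 (1978), 320--358.

\bibitem{SVV} R. Saghin, P. Valenzuela-Henr\'iquez and C. H. V\'asquez, \emph{Regularity with respect to the parameter of Lyapunov exponents for diffeomorphisms with dominated splitting}, arXiv:2002.08459.

\bibitem{Sc} S. J. Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998), 334--350.

\bibitem{Sh} M. Shub, \emph{Global stability of dynamical systems}, Springer, 1987.

\bibitem{SW} M. Shub and A. Wilkinson, \emph{Pathological foliations and removable zero exponents}, Invent. Math. 139 (2000), 495--508.

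\bibitem{WHB} Q. Wang, R. Hu and P. Blonigan, \emph{Least squares shadowing sensitivity analysis of chaotic limit cycle oscillations}, J. Comput. Phys. 267 (2014), 210--224.

\bibitem{W} A. Wilkinson, \emph{The cohomological equation for partially hyperbolic diffeomorphisms}, Ast\'erisque 358 (2013), 75--165.

\end{thebibliography}

\end{document}
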